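\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Eu}{\mathsf E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Rc}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finsler submersions without horizontal transitivity]{On positively curved Finsler submersions without horizontal transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilking proved that any two points in the total space of a positively curved Riemannian submersion are joined by a horizontal curve. This is also known for Finsler submersions that are reversible, or compact, analytic and homogeneous. We show that it fails in general. We construct analytic Finsler metrics of positive flag curvature on $S^7\times S^{53}$, with reversibility arbitrarily close to $1$, for which the projection onto $S^7$ is a Finsler submersion and there are two disjoint open sets that no horizontal curve can leave.
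\end{abstract}

\maketitle

\section{Introduction}

Informally, a submersion is \emph{horizontally transitive} when one can travel from any point to any other while always moving at right angles to the fibers. A Riemannian product is the opposite extreme, since there a horizontal curve never changes its fiber coordinate.

Positive curvature rules out such behavior. Wilking's transitivity theorem \cite[Theorem 1]{Wilking} says that every singular Riemannian foliation of a complete positively curved manifold is horizontally transitive. It is the starting point of his theory of dual foliations, which he used to prove that the Sharafutdinov retraction is smooth.

In Finsler geometry the reverse of a horizontal curve need not be horizontal, and the dual leaf of a point is replaced by two different sets. Let $\pi:(M,F)\to B$ be a Finsler submersion with fundamental tensor $g$. A vector $v\neq0$ is \emph{horizontal} if $g_v(v,\cdot)$ vanishes on the tangent space of the fiber. The \emph{attainable set} $\mathcal A(p)$ consists of the endpoints of the broken horizontal geodesics starting at $p$. The \emph{orbit} $\mathcal O(p)$ is defined in the same way, except that the geodesic pieces may also be traversed backwards. The submersion is horizontally transitive if $\mathcal A(p)=M$ for all $p$.

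These sets were studied by Alexandrino, Escobosa and Inagaki \cite{AEI}. They proved that $\mathcal O(p)=M$ when $M$ is complete with positive flag curvature \cite[Proposition 1.2]{AEI}. This gives transitivity for reversible metrics. They also proved that $\mathcal A(p)=M$ when, in addition, $M$ is compact and analytic and the fibers are the principal orbits of a compact group of isometries \cite[Theorem 1.1]{AEI}. Homogeneity provides a volume form invariant under the horizontal geodesic flow, and hence recurrence. They asked how to generalize their theorem, in particular by dropping homogeneity. Their example with $\mathcal A(p)\ne\mathcal O(p)$ is flat and non-compact.

In this article we show that homogeneity cannot be dropped. Recall that the \emph{reversibility} of $F$ is $\sup_{v\ne0} F(-v)/F(v)$.

\begin{theorem}\label{main}
For every $\delta>0$ there is an analytic Finsler metric $F$ on $M=S^7\times S^{53}$ with the following properties.
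\begin{itemize}
\item[(a)] The flag curvature of $F$ is positive, and its reversibility is less than $1+\delta$.
\item[(b)] The projection $\pi:M\to S^7$ is a Finsler submersion onto a Randers metric.
\item[(c)] There are non-empty smooth domains $U_+$ and $U_-$ with disjoint closures such that every horizontal vector at a point of $\partial U_\pm$ points strictly into $U_\pm$.
\end{itemize}
In particular, $\mathcal A(p)\subset U_\pm$ for every $p\in U_\pm$. Thus $\pi$ is not horizontally transitive, and some points have disjoint attainable sets.
\end{theorem}

\begin{remark}
In these examples $\mathcal O(p)=M$ for all $p$. So the other assertion of \cite[Theorem 1.1]{AEI}, that embedded orbits are attainable sets, also fails without homogeneity. Item (a) shows that the transitivity theorem for reversible metrics does not extend to any larger bound on the reversibility. Positivity of the curvature and item (c) are open conditions, so the phenomenon is stable among Finsler submersions.
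\end{remark}

\begin{remark}
Positive curvature forces the horizontal cones to twist, and the twisting lets one move along the fibers. We use a twist of size $\eps$ together with a drift along the fibers of size $A=\eps^{5/6}$. The drift is faster than any motion the twist can produce. On the other hand, the twist contributes $\eps^2$ to the curvature, while the drift costs only $A^3$. The main difficulty is to keep the curvature positive on the flags whose flagpole is not horizontal.
\end{remark}

Several of the tools are borrowed. The curvature form of \S\ref{form} is a way of writing the description of flag curvature by Jacobi curves, and Lemma \ref{split} is a version of O'Neill's formula by symplectic reduction; see \cite{DV} for both. The passage to a product with a group is Cheeger's \cite{Cheeger}, and adding a Killing field to the Hamiltonian is the Katok deformation \cite{Katok,FM}. Riemannian metrics of positive curvature on some products of spheres were found recently, starting with \cite{BH}. We do not use them. However, the idea of turning a positive mean into a pointwise bound by solving a linear equation also appears in that setting; see \cite{GFL}.

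Some questions remain. The dimensions in Theorem \ref{main} come from the linear algebra in \S\ref{algebra}, and we do not know the lowest dimension of an example. We also do not know whether $F$ can be a Randers metric.

The paper has four more sections. In \S\ref{prelim} we express positive flag curvature in Hamiltonian terms. In \S\ref{coupling} we show how to create positive curvature near the directions tangent to a spherical factor. In \S\ref{proof} we apply this construction twice, once to each factor of $M$, and prove Theorem \ref{main}. Three computations are postponed to \S\ref{comp}.

\section{Preliminaries}\label{prelim}

General references for this section are \cite{Shen} and, for submersions, \cite{AD}.

\subsection{Cometrics and submersions}
A \emph{Hamiltonian} will be a smooth function $H$ on an open cone of $T^*M\setminus0$ that is positively homogeneous of degree one. We write $\Eu$ for the Euler (radial) vector field and $H_{pp}$ for the Hessian of $H$ along the cotangent fibers. We call $H$ a \emph{cometric} if $H>0$ and $H_{pp}$ is positive definite modulo $\Eu$. The cometrics defined on all of $T^*M\setminus0$ are exactly the dual norms of Finsler metrics. A metric and its cometric have the same reversibility, and the Hamiltonian flow projects to the unit speed geodesics.

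A submersion $\pi:M\to B$ is Finsler if and only if $H(\pi^*\xi)$ depends only on $\xi\in T^*B$. In that case this function is the cometric of $B$. The unit horizontal vectors are the values of $\partial H/\partial p$ at the covectors $\pi^*\xi$.

Fix a smooth convex function $\varphi$ with $\varphi(s)=1$ for $s\le\frac12$, $\varphi'(s)>0$ for $s>\frac12$, and $\varphi(s)=s$ for $s\ge\frac32$. The \emph{regularized maximum}
\[
N_*(a,b)=a\,\varphi(b/a)
\]
is convex, homogeneous and non-decreasing in each variable. It equals $a$ when $b\le a/2$ and $b$ when $b\ge 3a/2$. If $H_1$ and $H_2$ are cometrics, then so is $N_*(H_1,H_2)$.

\subsection{A quadratic form for the flag curvature}\label{form}
We use the symplectic form
\[
\Omega\big((\delta x,\delta p),(\delta\tilde x,\delta\tilde p)\big)=\la\delta x,\delta\tilde p\ra-\la\delta\tilde x,\delta p\ra,
\]
so that $\Omega(X_H,\cdot)=dH$. Let $\alpha(t)$ be an integral curve of $X_H$. For a vector field $\zeta$ along $\alpha$, let $D\zeta$ be its Lie derivative along $X_H$. That is, we pull $\zeta$ back by the linearized flow and differentiate. The operator $D$ preserves $\Omega$, and $D\Eu=0$. Define
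\begin{equation}\label{Q}
Q_H(\zeta)=\tfrac32\,\Omega(D\zeta,D^2\zeta)+\tfrac12\,\Omega(\zeta,D^3\zeta),
\end{equation}
evaluated at $t=0$. This is a quadratic form on the $3$-jets of arbitrary vector fields along $\alpha$.

\begin{lemma}\label{basic}
Let $\LL$ be a Lagrangian subbundle along $\alpha$ containing $\Eu$, and let $\zeta$ be a section of $\LL$.
\begin{itemize}
\item[(a)] $Q_H(\zeta)$ depends only on the $1$-jet of $\zeta$. It does not change when $f(t)\Eu$ is added to $\zeta$.
\item[(b)] If $\LL$ is the vertical bundle and $\zeta=t\zeta_1$, then $Q_H(\zeta)=3H_{pp}(\zeta_1,\zeta_1)$.
\item[(c)] If $\LL$ is the vertical bundle and $H$ is a cometric, then
\[
Q_H(\zeta)=3H_{pp}(\dot\zeta,\dot\zeta)+\Rc(\zeta).
\]
Here $\dot\zeta$ is the covariant derivative along the geodesic. On the level $H=1$, $\Rc$ is the quadratic form of the Jacobi operator.
\end{itemize}
\end{lemma}
\begin{proof}
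See \S\ref{proofbasic}.
\end{proof}

\begin{definition}
We say that $H$ is \emph{positive along $\LL$} at $\alpha(0)$ if $Q_H(\zeta)>0$ for every section $\zeta$ of $\LL$ whose $1$-jet is not that of a field $f(t)\Eu$. If $\LL$ is the vertical bundle, we simply say that $H$ is \emph{positive} at $\alpha(0)$.
\end{definition}

\begin{remark}\label{positive}
Positivity is an open condition on the point and on $H$, in the $C^\infty$ topology. By Lemma \ref{basic}, a Hamiltonian $H>0$ is positive on an open cone if and only if it is a cometric with positive flag curvature there. If $\psi$ is a homogeneous symplectomorphism, then $H\circ\psi$ is positive at $\psi^{-1}(\alpha)$ if and only if $H$ is positive at $\alpha$ along the image of the vertical bundle under $d\psi$.
\end{remark}

\subsection{Commuting Hamiltonians}
The next lemma allows us to replace a convex function of commuting Hamiltonians by a linear one.

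\begin{lemma}\label{freeze}
Let $I$, $\Phi$ and $L$ Poisson commute, and let $H=N(I,\Phi)+L$, with $N$ convex and homogeneous. Let $v$ and $u$ be the partial derivatives of $N$ at $(I,\Phi)(\alpha(0))$, and put $\bar H=vI+u\Phi+L$. Then $\alpha$ is also an integral curve of $X_{\bar H}$, and $Q_H(\zeta)\ge Q_{\bar H}(\zeta)$ for every field $\zeta$ along $\alpha$.
\end{lemma}
\begin{proof}
See \S\ref{prooffreeze}.
\end{proof}

\section{The coupling construction}\label{coupling}

In this section $M=S\times Y$, where $S\subset\RR^d$ is the unit sphere and $Y$ is a closed Riemannian manifold. We write covectors as $(x,\xi,y,\eta)$, with $\xi\in x^\perp\subset\RR^d$, and we put $I=|\xi|$. Let $\rho_t$ be a circle action on $M$ that is the product of a linear action on $S$ and an isometric action on $Y$. We also write $\rho_t$ for its lift to $T^*M$, and we let $L$ be the Hamiltonian of this lift.

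\subsection{Hamiltonians induced from a group}
Let $G=\SO(d)$ and $\g=\mathfrak{so}(d)$, and let $\mu(\xi)=x\wedge\xi$ be the moment map of $T^*S$. We identify $\g^*$ with $\g$ by the invariant inner product for which $|\mu(\xi)|=|\xi|$. We describe a covector on $G$ by its right trivialization $m\in\g$.

The circle acts on $G\times Y$, by left multiplication on $G$. Let $\Phi(m,y,\eta)$ be a cometric on $G\times Y$ that is invariant under this action and under right translations. It induces the function $\Phi(\mu(\xi),y,\eta)$ on $T^*M$, which we also call $\Phi$. When we say that $\Phi$ is positive at a point of $T^*M$, we mean that the cometric on $G\times Y$ is positive at the corresponding covector. The functions $I$, $\Phi$ and $L$ Poisson commute.

The map $S\times G\times Y\to M$, $(x,g,y)\mapsto(gx,y)$, is the quotient by a free action of $G$. It exhibits $T^*M$ as a symplectic reduction of $T^*S\times T^*(G\times Y)$. The Hamiltonian $\bar H=vI+u\Phi+\omega L$, with constants $u$, $v$, $\omega$, lifts to the sum of $vI$ on the first factor and $u\Phi+\omega L$ on the second.

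Lift an integral curve $\alpha$ of $X_{\bar H}$ to an integral curve upstairs, with group coordinate $g(t)$. Let $\zeta=(\zeta_S,\zeta_Y)$ be a field along $\alpha$, split according to $T^*S\times T^*Y$. It has the lift
\begin{equation}\label{lift}
\big(g^{-1}\zeta_S,\ \hat\zeta\big),\qquad
\hat\zeta=\big(\delta g=0,\ \delta m=d\mu(\zeta_S),\ \zeta_Y\big).
\end{equation}

\begin{lemma}\label{split}
With this notation,
\[
Q_{\bar H}(\zeta)=Q_{vI}(g^{-1}\zeta_S)+Q_{u\Phi+\omega L}(\hat\zeta).
\]
Moreover, if $u\geq0$ and $\nu$ is a vertical field of $T^*(G\times Y)$ along the lifted curve, then
\begin{equation}\label{slow}
Q_{u\Phi+\omega L}(\nu)=3u\,\Phi_{pp}(\dot\nu,\dot\nu)+u^3\Rc(\nu).
\end{equation}
Here $\Rc$ is the curvature form of $\Phi$, and $\dot\nu$ is the covariant derivative of $\rho_{-\omega t}\nu(t)$ with respect to $t$.
\end{lemma}
\begin{proof}
The projection of the reduction intertwines the flows and pulls $\Omega$ back to the restriction of the product form. So $Q_{\bar H}$ can be computed on any lift, and \eqref{Q} is additive over the two factors.

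The flow of $u\Phi+\omega L$ is the geodesic flow of $\Phi$ at speed $u$, followed by $\rho_{\omega t}$. The latter preserves $\Phi$ and the vertical bundle. Thus \eqref{slow} follows from Lemma \ref{basic}(c) by rescaling the time.
\end{proof}

\begin{lemma}\label{oneill}
Let $H=N(I,\Phi)+\omega L$, with $N$ convex, homogeneous and non-decreasing in each variable. Suppose that $\Phi$ is positive at $\alpha$ and that $u>0$ there. Then $H$ is positive at $\alpha$. This includes the points with $\xi=0$, provided that $N$ is locally independent of $I$ at them.
\end{lemma}
\begin{proof}
If $\zeta$ is vertical, then both components of \eqref{lift} are vertical. The first contributes a non-negative term, because $S$ is positively curved and $v\ge0$. By Lemmas \ref{freeze} and \ref{split}, $Q_H(\zeta)>0$ unless the $1$-jet of $\hat\zeta$ is that of some $f\Eu$.

In that case replace $\zeta$ by $\zeta-f\Eu$, so that the $1$-jet of $\hat\zeta$ vanishes. The map $\zeta\mapsto\hat\zeta$ is injective on vertical vectors. Hence the $1$-jet of $\zeta$ vanishes too.
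\end{proof}

\subsection{Couplings}
A \emph{coupling} is a smooth family of linear maps $\Lambda_y:T^*_yY\to\RR^d$. We call it \emph{non-degenerate} if, for every $y$ and every non-zero $r\in T^*_yY$, the curve
\begin{equation}\label{curve}
t\mapsto\rho_{-t}\,\Lambda_{\rho_ty}\,\rho_t r\in\RR^d
\end{equation}
is not contained in a $2$-dimensional linear subspace. A \emph{symmetry} of the coupling is a product of an orthogonal map of $S$ and an isometry of $Y$ that commutes with $\rho$ and preserves the function $\la\Lambda_y\eta,\xi\ra$.

The following proposition is our main tool. It requires no curvature assumption on $\Phi$ at the points where $u=A$.

\begin{proposition}\label{key}
Let $\Lambda$ be a non-degenerate coupling, let $\Phi$ be as above, and let $R>0$. For every sufficiently small $\omega>0$ there are $\theta,\eps_0>0$ and a smooth family $\psi_\eps$ of homogeneous symplectomorphisms of $T^*M\setminus0$, with $\psi_0=\mathrm{id}$, that have the following properties.
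\begin{itemize}
\item[(a)] The map $\psi_\eps$ commutes with the symmetries of $\Lambda$. It preserves the set $\{\eta=0\}$ and does not change $(x,\xi)$ on it.
\item[(b)] Let $0<\eps<\eps_0$ and $A=\eps^{5/6}$. Let $H=N(I,\Phi)+\omega L$, with $N$ convex and homogeneous. Let $\alpha$ be a covector with $|\eta|\le R|\xi|$ at which
\[
|v-1|\le\theta,\qquad A\le u\le\theta .
\]
Assume that $u=A$ or that $\Phi$ is positive at $\alpha$. Then $H\circ\psi_\eps$ is positive at $\psi_\eps^{-1}(\alpha)$.
\end{itemize}
\end{proposition}

We first define $\psi_\eps$. For $\xi\ne0$, let $\Pi$ be the plane spanned by $x$ and $\xi$. Let
\[
b:T^*_yY\to\Pi^\perp
\]
be $\Lambda_y$ followed by the orthogonal projection, and put $\beta(r)=|br|^2$. Then $\beta$ is a smooth function of $(\Pi,y,r)$ that is quadratic in $r$. Let $\bar\beta$ be its average under the circle action. By non-degeneracy and compactness,
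\begin{equation}\label{mean}
\bar\beta(r)\ge c_0|r|^2
\end{equation}
for some $c_0>0$. Write $\partial_\rho$ for the derivative along the action. Let $k$ be the unique function of $(\Pi,y,r)$ with zero average such that
\begin{equation}\label{cohom}
\tfrac12\,\omega^3\partial_\rho^3k=\tfrac18(\beta-\bar\beta).
\end{equation}
It is smooth and quadratic in $r$. We also write $k$ for the associated symmetric map $T_y^*Y\to T_yY$.

Choose a cut-off function $\chi$ of $|\eta|/|\xi|$ that equals $1$ for $|\eta|\le2R|\xi|$ and vanishes near $\xi=0$. Set
\[
\mathcal G_1=\chi\,\frac{\la\Lambda_y\eta,\xi\ra}{|\xi|},\qquad
\mathcal G_2=\chi\,\frac{k(\eta)}{2|\xi|}.
\]
Let $\psi_\eps$ be the time $\eps$ flow of $\mathcal G_1$ followed by the time $\eps^2$ flow of $\mathcal G_2$. Both functions are invariant under the symmetries of $\Lambda$ and vanish on $\{\eta=0\}$. This gives item (a).

Let $\LL_\eps$ be the image of the vertical bundle under $d\psi_\eps$. By homogeneity, it suffices to study it near the compact set
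\[
\KK=\{|\xi|=1,\ |\eta|\le R\}.
\]
Use the Levi-Civita connection to split a vector $\zeta$ tangent to $T^*M$ into a position part and a momentum part. Let $q,p\in\Pi^\perp$ be the components of these two parts that are tangent to $S$ and orthogonal to $\xi$. Let $z\in T_yY$ and $r\in T^*_yY$ be their components along $Y$. Adding a multiple of $\Eu$, we can always arrange that $dI(\zeta)=0$. For small $\eps$, the pair $(p,r)$ is a system of linear coordinates on $\LL_\eps\cap\ker dI$.

\begin{lemma}\label{graph}
Put $\bar r=\eps r$. On $\LL_\eps\cap\ker dI$, near $\KK$ and on the level $I=1$,
\[
q=b\bar r+\eps\,O(p,\bar r),\qquad
z=\eps\big(b^*p+k\bar r+\eps\,O(p,\bar r)\big).
\]
Here $O(p,\bar r)$ denotes linear expressions whose coefficients are smooth in the point and in $\eps$, including at $\eps=0$.
\end{lemma}
\begin{proof}
To first order, the flow of a Hamiltonian tilts the vertical bundle into the graph of its fiber Hessian. On vertical vectors with $dI=0$, the Hessian of $\mathcal G_1$ is
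\[
2\la p,br\ra-\la\Lambda_y\eta,\xi\ra|p|^2,
\]
and the $rr$-block of the Hessian of $\mathcal G_2$ is $k$. It remains to show that the flow of $\mathcal G_1$ makes no contribution of order $\eps^2$ to the dependence of $z$ on $r$. In fact it makes no contribution at all.

The components of $\xi/|\xi|\in\RR^d$ are the components of $x$ composed with the time $\pi/2$ flow of $I$. Hence they Poisson commute. So, where $\chi=1$, the flow of $\mathcal G_1$ keeps $\xi/|\xi|$ constant. It moves $y$ along a vector field that depends on $\xi/|\xi|$ but not on $\eta$.

Consequently, a vertical vector with $\delta\xi=0$ is sent to a vector with $p=0$ and $z=0$. Adding a multiple of $\Eu$ changes neither $p$ nor $z$. By a dimension count, we obtain in this way all the vectors of the image with $dI=0$ and $p=0$. Composing with the flow of $\mathcal G_2$ then adds $\eps^2kr$ to $z$, up to terms of the stated orders.
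\end{proof}

The limit $\eps\to0$ will lead to a model in which an oscillator $(q,p)$ is coupled to a free variable $(\bar z,\bar r)$ by
\begin{equation}\label{modelgraph}
q=b\bar r,\qquad \bar z=b^*p+k\bar r .
\end{equation}
To define it, follow an integral curve of $I+\omega L$ and transport all vectors back by $\rho_{-\omega t}$. They then lie in the fixed spaces $\Pi^\perp$, $T_yY$ and $T_y^*Y$, and we denote their derivatives by primes. In this frame $b$ and $k$ are smooth periodic functions of $\omega t$, and $k'''=\omega^3\partial_\rho^3k$. Let $Q_0$ be the form \eqref{Q} for the operator
\[
D(q,p,\bar z,\bar r)=(q'-p,\ p'+q,\ \bar z',\ \bar r'),
\]
restricted to the sections \eqref{modelgraph}.

\begin{lemma}\label{model}
For every sufficiently small $\omega>0$ there are $c,C_1>0$ such that, at all points of $\KK$,
\[
Q_0\ge c\big(|p|^2+|p'|^2+|\bar r|^2\big)-C_1|\bar r'|^2 .
\]
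\end{lemma}
\begin{proof}
See \S\ref{proofmodel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
Fix $\omega$ as in Lemma \ref{model}, small enough that $X_I+\omega X_L$ has no zeros on $\{I=1\}$. We may assume that $\alpha\in\KK$. By Remark \ref{positive} and Lemma \ref{freeze}, it suffices to prove that $\bar H=vI+u\Phi+\omega L$ is positive along $\LL_\eps$ at $\alpha$.

Choose a connection on the bundle $\Pi^\perp\oplus T^*Y$ over $\{I=1\}$ whose derivative along $X_I+\omega X_L$ is the one used in the model. We now use primes for its derivative along $X_{\bar H}$.

Let $\zeta$ be a section of $\LL_\eps$ with $dI(\zeta)=0$ and coordinates $(p,r)$. By Lemma \ref{basic}(a), we may assume that the second and third derivatives of $p$ and $r$ vanish at $t=0$. Put
\[
\|\zeta\|^2=|p|^2+|p'|^2+|\bar r|^2+|\bar r'|^2 .
\]
In \eqref{lift}, write $\hat\zeta=\nu+z^h$. Here $\nu=(\delta m,r)$ is vertical, and $z^h$ is the Levi-Civita horizontal lift of $z$. Abbreviate $\hat Q=Q_{u\Phi+\omega L}$, and use the same symbol for its polarization. By Lemma \ref{split},
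\[
Q_{\bar H}(\zeta)=\hat Q(\nu)+\mathcal T,\qquad
\mathcal T=Q_{vI}(g^{-1}\zeta_S)+2\hat Q(\nu,z^h)+\hat Q(z^h).
\]
We estimate the two summands separately.

Consider $\mathcal T$ first. The component of $\zeta_S$ along $X_I$ contributes nothing, because $dI(\zeta)=0$ and $d\mu(X_I)=0$. By Lemma \ref{graph}, the quantities $q$, $\delta m$ and $z/\eps$ are linear in $(p,\bar r)$, with coefficients that are smooth up to $\eps=0$. In $\hat Q(\nu,z^h)$, the factor $\eps^{-1}$ in $r=\bar r/\eps$ cancels against the factor $\eps$ in $z$. So $\mathcal T$ is a quadratic form in $(p,p',\bar r,\bar r')$ whose coefficients are smooth in $(\alpha,u,v,\eps)$, including at $\eps=0$.

At $(u,v,\eps)=(0,1,0)$, the first term of $\mathcal T$ is the form of the oscillator $(q,p)$. The second is the form of the free variable $(\bar z,\bar r)$, and the third vanishes. Hence $\mathcal T=Q_0$ there. By Lemma \ref{model} and the compactness of $\KK$,
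\begin{equation}\label{fast}
\mathcal T\ge c\|\zeta\|^2-(C_1+c)|\bar r'|^2-C(\theta+\eps)\|\zeta\|^2 .
\end{equation}
From here on, $C$ denotes constants independent of $\theta$, $\eps$ and $N$.

For $\hat Q(\nu)$ we use \eqref{slow}. We have $\eps\nu=(\eps\,\delta m,\bar r)$, and therefore
\[
\eps\dot\nu=(0,\bar r')+O\big((\theta+\eps)\|\zeta\|\big).
\]
Since $m\ne0$ on $\KK$, the form $\Phi_{pp}$ is positive definite on the subspace $\{\delta m=0\}$. So there is $c_1>0$ such that
\[
\Phi_{pp}(\eps\dot\nu,\eps\dot\nu)\ge c_1|\bar r'|^2-C(\theta+\eps)^2\|\zeta\|^2 .
\]
The left-hand side is non-negative. Also $3u/\eps^2\ge3\eps^{-7/6}\ge(C_1+c)/c_1$ for small $\eps$. Thus
\begin{equation}\label{kinetic}
3u\,\Phi_{pp}(\dot\nu,\dot\nu)\ge(C_1+c)|\bar r'|^2-C(\theta+\eps)^2\|\zeta\|^2 .
\end{equation}
Finally, either $\Phi$ is positive at $\alpha$ and $\Rc(\nu)\ge0$, or $u=A$ and
\begin{equation}\label{cost}
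u^3\Rc(\nu)\ge-CA^3\eps^{-2}\|\zeta\|^2=-C\eps^{1/2}\|\zeta\|^2 .
\end{equation}
Adding \eqref{fast}, \eqref{kinetic} and \eqref{cost}, we get $Q_{\bar H}(\zeta)\ge\frac c2\|\zeta\|^2$ when $\theta$ and $\eps_0$ are small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use Proposition \ref{key} twice. The first application, with $S=S^{53}$, produces positive curvature near the covectors with no $S^7$ component. The second, with $S=S^7$, treats the covectors close to the annihilator of the fibers. Lemma \ref{oneill} covers the region between them. The first coupling has to be invariant under the circle action used for the second, so we begin by choosing both.

\subsection{The two couplings}\label{algebra}
Let the circle act on $\RR^8=\CC^4$ by
\[
\rho_t=\mathrm{diag}(e^{iw_1t},\dots,e^{iw_4t}),\qquad (w_1,\dots,w_4)=(1,3,9,27).
\]
The twelve numbers $w_j\pm w_i$ with $i<j$ are positive and distinct. Under the adjoint action, $\g=\mathfrak{so}(8)$ is the sum of the fixed space $\g_0\cong\RR^4$ and one plane $\g_\lambda\cong\CC$ of weight $\lambda$ for each of these numbers. Put
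\[
V=V_0\oplus\bigoplus_\lambda V_\lambda=\CC^{27},\qquad V_0=\CC^3,\quad V_\lambda=\CC^2 .
\]
Let $\rho_t$ act trivially on $V_0$ and by $e^{i\lambda t}$ on $V_\lambda$. The unit sphere of $V$ is our $S^{53}$. A second circle acts on $V$ by
\[
\tau_t=\mathrm{diag}(e^{it},e^{2it},\dots,e^{27it}),
\]
and it commutes with $\rho$.

Call a real linear map into $\CC^n$ \emph{spread} if the image of every non-zero vector has at least two non-zero coordinates. A generic map $\RR^l\to\CC^n$ is spread when $l\le2n-2$, because it remains injective after any one coordinate is deleted.

Define $\iota:\g\to V$ by a spread map $\g_0\to V_0$ and by the diagonal maps $\g_\lambda\to V_\lambda$. Then $\iota$ is spread and $\rho$-equivariant. Define $\Lambda:V\to\CC^4$ by a spread map on $V_0\cong\RR^6$ and by $(a_1,a_2)\mapsto(\bar a_1,\bar a_1,\bar a_2,\bar a_2)$ on each $V_\lambda$.

\begin{lemma}\label{nondeg}
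For non-zero $m\in\g$ and $r\in V$, neither of the curves $\tau_{-t}\iota(m)$ and $\rho_{-t}\Lambda\rho_tr$ is contained in a $2$-dimensional subspace.
\end{lemma}
\begin{proof}
Consider two functions of the form $a e^{-int}+(\text{terms of lower frequency})$, with $a\ne0$ and with different values of $n>0$. Comparing highest frequencies shows that their real and imaginary parts are four linearly independent functions. So it suffices to find two such coordinates on each curve.

For the first curve this holds because $\iota$ is spread. The $j$-th coordinate of the second is
\[
\sum_{\lambda\ge0} e^{-i(\lambda+w_j)t}(\Lambda r_\lambda)_j .
\]
Take the largest $\lambda$ with $r_\lambda\ne0$. Since $\Lambda$ is spread on $V_\lambda$, there are two indices $j$ with $(\Lambda r_\lambda)_j\ne0$.
\end{proof}

\subsection{A cometric on $\SO(8)\times S^{53}$}
From now on $(y,\eta)$ is a covector on $S^{53}$, and $m$ is a covector on $\SO(8)$ in the right trivialization. Let $f(y)=|y_1|^2$, where $y_1$ is the first complex coordinate of $V$. This function is $\rho$-invariant, and all its values in $(0,1)$ are regular. Fix a small $\delta_1>0$, and put
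\[
W=\delta_2\,\nabla\big(f-\tfrac12\big)^2,
\]
where $\delta_2>0$ will be small.

\begin{lemma}\label{Phi}
For small $\delta_2$ there is a cometric $\Phi(m,y,\eta)$ on $\SO(8)\times S^{53}$, invariant under right translations and under $\rho$, such that:
\begin{itemize}
\item[(a)] $\Phi$ is positive on a cone $\{|m|\le r_0|\eta|\}$, with $r_0>0$;
\item[(b)] $\Phi=\sqrt{16|m|^2+|\eta|^2/64}+\la\eta,W\ra$ when $|m|\ge|\eta|$;
\item[(c)] the reversibility of $\Phi$ is at most $1+\delta_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Proposition \ref{key} with $S=S^{53}$, $Y=\SO(8)$ and $R=2$. The circle is $\tau$, acting trivially on $Y$, and we call its Hamiltonian $L_\tau$. The coupling is $m\mapsto\iota(m)$, which is non-degenerate by Lemma \ref{nondeg}. As cometric on $\SO(54)\times\SO(8)$ we take a bi-invariant Riemannian one. It induces $\sqrt{|\eta|^2+|m|^2}$. With $N(a,b)=a+Ab$ we have $v=1$ and $u=A$. So, for small $\omega$ and then small $\eps$, the Hamiltonian
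\[
\Phi_1=\Big(|\eta|+A\sqrt{|\eta|^2+|m|^2}+\omega L_\tau\Big)\circ\psi_\eps
\]
is positive on the cone $|m|\le|\eta|$.

Right translations and $\rho$ are symmetries of the coupling, because $\iota$ is equivariant and $\rho$ commutes with $\tau$. Hence they preserve $\Phi_1$. On the cone, $\Phi_1/|\eta|$ is as close to $1$ as we wish. We fix $\omega$ and $\eps$ so that $\frac12|\eta|\le\Phi_1\le2|\eta|$ and the reversibility of $\Phi_1$ is at most $1+\delta_1$ there.

Let $\Phi_2$ be the expression in (b). For small $\delta_2$ we have $|W|\le\frac1{16}$, and $\Phi_2$ is an invariant Randers cometric with reversibility at most $1+\delta_1$. Moreover, $\Phi_2<\frac12\Phi_1$ when $m=0$, and $\Phi_2>\frac32\Phi_1$ when $|m|=|\eta|$.

Define $\Phi=N_*(\Phi_1,\Phi_2)$ on the cone and $\Phi=\Phi_2$ outside it. This is a smooth cometric that equals $\Phi_1$ near $m=0$, which gives (a) and (b). Item (c) holds because $N_*$ is monotone and homogeneous.
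\end{proof}

\subsection{Positivity of the flag curvature}
The cometric $\Phi$ is now fixed, and the symbols $\omega$, $\eps$, $A$ and $\psi_\eps$ will refer to the second application of Proposition \ref{key}. Take $S=S^7$, $Y=S^{53}$ and the circle $\rho$. The coupling is the restriction of $\Lambda$ to $T_y^*Y\subset V$, which is non-degenerate by Lemma \ref{nondeg}.

Outside the cone of Lemma \ref{Phi}(a), the ratio $\Phi/I$ is bounded. So we can choose $\kappa>0$ such that $\Phi$ is positive wherever
\[
s:=\kappa\Phi/I\ge\tfrac12 .
\]
Here $s=\infty$ when $\xi=0$. Choose $R$ such that $s\le\frac32$ implies $|\eta|\le R|\xi|$. Fix $\omega>0$ small enough for Proposition \ref{key}, and such that $|\omega L|\le\delta_1N_*(I,\kappa\Phi)$. Let $\theta$ and $\psi_\eps$ be given by the proposition, and define
\[
H_0=N_*(I,\kappa\Phi)+\omega L,\qquad
H_\eps=(H_0+A\Phi)\circ\psi_\eps,\qquad A=\eps^{5/6}.
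\]
These functions are smooth on $T^*M\setminus0$, since $H_0=\kappa\Phi+\omega L$ near $\xi=0$. We have $H_0>0$, and $H_\eps\to H_0$ in $C^\infty$ on compact sets as $\eps\to0$.

\begin{lemma}\label{curvature}
For small $\eps>0$, $H_\eps$ is the cometric of a Finsler metric of positive flag curvature.
\end{lemma}
\begin{proof}
For $N(a,b)=N_*(a,\kappa b)+Ab$ we have
\[
u=\kappa\varphi'(s)+A,\qquad v=\varphi(s)-s\varphi'(s).
\]
Choose $s_0\in(\frac12,\frac32)$, independent of $\eps$, such that $\kappa\varphi'(s)\le\theta/2$ and $|v-1|\le\theta$ for $s\le s_0$. If $s\le\frac12$, then $u=A$. If $s>\frac12$, then $\Phi$ is positive. So, for small $\eps$, Proposition \ref{key}(b) shows that $H_\eps$ is positive on $\psi_\eps^{-1}\{s\le s_0\}$.

On $\{s\ge s_0\}$ we have $\varphi'(s)>0$ and $\Phi$ is positive. Hence $H_0$ is positive there, by Lemma \ref{oneill}. This set is a cone with compact base, and positivity is an open condition. So $H_\eps$ is positive on $\psi_\eps^{-1}\{s\ge s_0\}$ for small $\eps$.

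Thus $H_\eps$ is positive everywhere. Since $H_\eps>0$, Remark \ref{positive} finishes the proof.
\end{proof}

The reversibility of $H_0$ is at most $(1+\delta_1)^2/(1-\delta_1)$. If $\delta_1$ was chosen small enough, then $H_\eps$ satisfies item (a) of the theorem for small $\eps$.

\subsection{Horizontal curves}
We now look at the covectors with $\eta=0$, which annihilate the fibers of $\pi$. Near them $H_0=I+\omega L$, and $\Phi$ is given by Lemma \ref{Phi}(b).

\begin{lemma}\label{trap}
For small $\eps>0$, the metric defined by $H_\eps$ satisfies items (b) and (c) of Theorem \ref{main}, with
\[
U_+=\{f>\tfrac34\},\qquad U_-=\{f<\tfrac14\}.
\]
\end{lemma}
\begin{proof}
Let $X$ be the generator of $\rho$ on $S^7$. By Proposition \ref{key}(a),
\begin{equation}\label{base}
H_\eps(x,\xi,y,0)=(1+4A)|\xi|+\omega\la\xi,X\ra .
\end{equation}
This does not depend on $y$, and it is a Randers cometric on $S^7$. So item (b) holds.

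A unit horizontal vector is the value of $\partial H_\eps/\partial p$ at a covector with $\eta=0$ and $|\xi|=1$. On the unit cosphere bundle, $H_\eps=H_0+A\Phi+O(\eps)$ in the $C^1$ norm. At $\eta=0$, the derivative $\partial H_0/\partial\eta$ is tangent to the $\rho$-orbits, and $\partial\Phi/\partial\eta=W$. Since $f$ is $\rho$-invariant, its derivative in the direction of any unit horizontal vector is
\[
A\,df(W)+O(\eps)=2\delta_2\,\eps^{5/6}\big(f-\tfrac12\big)|\nabla f|^2+O(\eps),
\]
with a uniform error term. For small $\eps$ this is positive on $\{f=\frac34\}$ and negative on $\{f=\frac14\}$. This is item (c).
\end{proof}

It remains to make the metric analytic. Fix $\eps$ as above. The analytic Hamiltonian
\[
H_{\mathrm{an}}=\sqrt{(1+4A)^2|\xi|^2+|\eta|^2}+\omega\la\xi,X\ra
\]
agrees with $H_\eps$ on $\{\eta=0\}$, by \eqref{base}. The real coordinates $\eta_j$ of $\eta\in V$ generate the ideal of this submanifold. Therefore
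\[
H_\eps=H_{\mathrm{an}}+\sum_j\eta_jh_j ,
\]
where the $h_j$ are smooth and homogeneous of degree zero.

On the unit cosphere bundle, approximate each $h_j$ in the $C^\infty$ topology by a polynomial in $(x,\xi,y,\eta)$, and extend it by homogeneity. The resulting Hamiltonian is analytic and still satisfies \eqref{base}. Items (a) and (c) are open conditions, so they hold if the approximation is close enough. The dual norm of an analytic cometric is an analytic Finsler metric. This completes the proof of Theorem \ref{main}. \qed

\section{Computations with the curvature form}\label{comp}

\subsection{Proof of Lemma \ref{basic}}\label{proofbasic}
A section of $\LL$ with vanishing $1$-jet has the form $t^2\zeta_2$, where $\zeta_2$ is a section of $\LL$. The pairing of $t^2\zeta_2$ with $\zeta$ under the polarization of \eqref{Q} is a multiple of
\[
\Omega(D\zeta,\zeta_2)+\Omega(\zeta,D\zeta_2)=\tfrac{d}{dt}\,\Omega(\zeta,\zeta_2)=0 .
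\]
Since $D\Eu=0$ and $\Omega(\zeta,\Eu)\equiv0$, every $D^j\zeta$ is $\Omega$-orthogonal to $\Eu$. These two facts prove (a).

If $\zeta=t\zeta_1$, then $D\zeta=\zeta_1$ and $D^2\zeta=2D\zeta_1$ at $t=0$. So $Q_H(\zeta)=3\,\Omega(\zeta_1,D\zeta_1)$. For vertical $\zeta_1$, the position part of $D\zeta_1$ is $-H_{pp}\zeta_1$. This proves (b).

For (c), we may work on the level $H=1$ and in the quotient $\Eu^\Omega/\Eu$. Choose a parallel orthonormal frame normal to the geodesic, and let $R$ be the matrix of the Jacobi operator. The linearized flow is then the Jacobi equation, so that
\[
D(J,K)=(J'-K,\ K'+RJ).
\]
For $\zeta=(0,a)$ we get
\[
D\zeta=(-a,a'),\qquad D^2\zeta=(-2a',a''-Ra),\qquad D^3\zeta=(-3a''+Ra,\ *).
\]
Substituting in \eqref{Q} gives $Q_H(\zeta)=3|a'|^2+\la Ra,a\ra$. \qed

\subsection{Proof of Lemma \ref{freeze}}\label{prooffreeze}
Write $I_1=I$ and $I_2=\Phi$. These functions are constant along $\alpha$, so $X_H=X_{\bar H}$ along $\alpha$. The corresponding operators are related by $D=\bar D-T$, where
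\[
T\zeta=\sum_{i,j}N_{ij}\,dI_j(\zeta)\,X_{I_i}
\]
and $N_{ij}$ are the second derivatives of $N$. Since the Hamiltonians commute, $T$ commutes with $\bar D$, $T^2=0$, and the image of $T$ is isotropic. The form
\[
\sigma(\zeta,\tilde\zeta)=-\Omega(\zeta,T\tilde\zeta)=\sum_{i,j} N_{ij}\,dI_i(\zeta)\,dI_j(\tilde\zeta)
\]
is symmetric and non-negative. Putting $\zeta_n=\bar D^n\zeta$, we have $D^n\zeta=\zeta_n-nT\zeta_{n-1}$. Hence
\begin{align*}
\Omega(D\zeta,D^2\zeta)&=\Omega(\zeta_1,\zeta_2)+2\sigma(\zeta_1,\zeta_1)-\sigma(\zeta_0,\zeta_2),\\
\Omega(\zeta,D^3\zeta)&=\Omega(\zeta_0,\zeta_3)+3\sigma(\zeta_0,\zeta_2).
\end{align*}
It follows that $Q_H(\zeta)=Q_{\bar H}(\zeta)+3\sigma(\zeta_1,\zeta_1)$. \qed

\subsection{Proof of Lemma \ref{model}}\label{proofmodel}
To simplify the notation we write $z$ and $r$ for $\bar z$ and $\bar r$. For the operator $D=d/dt$, the form \eqref{Q} is
\[
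Q_{\mathrm{fr}}(z,r)=\tfrac32\big(\la z',r''\ra-\la z'',r'\ra\big)+\tfrac12\big(\la z,r'''\ra-\la z''',r\ra\big).
\]
On $q+ip$, the oscillator acts as $D=d/dt+i$. Expanding \eqref{Q}, we find that its form is $Q_{\mathrm{fr}}(q,p)+\mathcal E$, where
\[
\mathcal E=\big(|p|^2+3|q'|^2-3\la q',p\ra\big)+\big(|q|^2+3|p'|^2+3\la q,p'\ra\big).
\]
The first bracket is at least $\frac14|p|^2$, and the second is at least $\frac18(|q|^2+|p'|^2)$. Since $|q|^2=\beta(r)$,
\begin{equation}\label{E}
\mathcal E\ge\tfrac18\big(|p|^2+|p'|^2+\beta(r)\big).
\end{equation}

Put $e=(p,r)$. The relations \eqref{modelgraph} say that $(q,z)=\mathsf Be$, where $\mathsf B$ is the symmetric operator with
\[
\mathsf B(e,e)=2\la p,br\ra+k(r).
\]
In particular they define a Lagrangian subbundle. As in Lemma \ref{basic}(a), we may assume that $e''=e'''=0$ at $t=0$. Then
\[
Q_{\mathrm{fr}}(q,p)+Q_{\mathrm{fr}}(z,r)=-\tfrac12\mathsf B'''(e,e)-3\mathsf B''(e,e')-3\mathsf B'(e',e').
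\]
Separating the terms that contain $r'$, we obtain
\[
Q_0\ge\mathcal E-\tfrac12k'''(r)-\la p,b'''r\ra-3\la p',b''r\ra-C_\omega\big(|p|+|p'|+|r|+|r'|\big)|r'| ,
\]
where $C_\omega$ depends on $\omega$.

By \eqref{E}, \eqref{cohom} and \eqref{mean}, the first two terms add up to at least
\[
\tfrac18\big(|p|^2+|p'|^2+c_0|r|^2\big).
\]
The $n$-th derivative of $b$ is $O(\omega^n)$. So, for $\omega\le1$, the next two terms are bounded in absolute value by
\[
\tfrac1{32}\big(|p|^2+|p'|^2\big)+C_0\,\omega^4|r|^2,
\]
with $C_0$ independent of $\omega$. Choose $\omega$ such that $C_0\,\omega^4\le c_0/16$. Applying Young's inequality to the last term gives the lemma. \qed

\begin{thebibliography}{10}

\bibitem{AEI}
M.~M. Alexandrino, F.~M. Escobosa and M.~K. Inagaki,
\emph{Traveling along horizontal broken geodesics of a homogenous Finsler submersion},
arXiv:2204.13218.

\bibitem{AD}
J.~C. \'Alvarez Paiva and C.~E. Dur\'an,
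\emph{Isometric submersions of Finsler manifolds},
Proc. Amer. Math. Soc. \textbf{129} (2001), 2409--2417.

\bibitem{BH}
S. Brendle and P.-K. Hung,
\emph{A metric on $S^2\times S^2$ with positive sectional curvature},
arXiv:2608.19068.

\bibitem{Cheeger}
J. Cheeger,
\emph{Some examples of manifolds of nonnegative curvature},
J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{DV}
C. Dur\'an and H. Vit\'orio,
\emph{Moving planes, Jacobi curves and the dynamical approach to Finsler geometry},
arXiv:1701.01705.

\bibitem{FM}
P. Foulon and V.~S. Matveev,
\emph{Zermelo deformation of Finsler metrics by Killing vector fields},
Electron. Res. Announc. Math. Sci. \textbf{25} (2018), 1--7.

\bibitem{GFL}
S. Guo, E.~X. Fang and J. Lu,
\emph{A metric with positive sectional curvature on $S^3\times S^3$},
arXiv:2609.11980.

\bibitem{Katok}
A.~B. Katok,
\emph{Ergodic perturbations of degenerate integrable Hamiltonian systems},
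Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 539--576.

\bibitem{Shen}
Z. Shen,
\emph{Lectures on Finsler Geometry},
World Scientific, Singapore, 2001.

\bibitem{Wilking}
B. Wilking,
\emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature},
Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
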